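\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\QF}{\mathsf{QFun}}
\newcommand{\VCat}{\mathsf{Cat}_{\V}}
\newcommand{\Bim}{\mathsf{Bimod}}
\newcommand{\DBim}{\mathsf{DBimod}}
\newcommand{\Eqp}{\mathsf{Eqp}}
\newcommand{\rqr}{\mathrm{rqr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\oL}{\odot^{\mathbb L}}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
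\newcommand{\XX}{\mathbb X}
\newcommand{\Un}{{\textstyle\int}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\colim}{colim}

\title{The homotopy category theory of dg categories is a localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the proarrow equipment of quasi-functors and derived dg bimodules is the localization of the equipment of dg functors and dg bimodules at the quasi-equivalences. This solves a problem posed by Imamura. The base may be any commutative ring, no flatness is imposed on the dg categories being localized, and nothing besides the quasi-equivalences has to be inverted.

We also show that the bicategory of quasi-functors is, on its own, the localization of the $2$-category of dg categories. Both results hold with all higher coherences, and for categories enriched in a wide class of monoidal model categories.
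\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\Bbbk$ be a commutative ring. Small dg categories over $\Bbbk$, dg functors and closed natural transformations of degree $0$ form a $2$-category $\mathsf{dgCat}$. To\"en \cite{Toe} computed the localization of its underlying category at the quasi-equivalences. The morphisms of this localization are the isomorphism classes of \emph{quasi-functors}, that is, of bimodules $X$ for which every $X(-,a)$ is representable in the derived category. Quasi-functors also have non-invertible morphisms between them. They form a sub-bicategory $\DBim^{\rqr}$ of the bicategory $\DBim$ of derived bimodules, studied in \cite{Kel,Dri,Gen} among other places.

Imamura showed that $\DBim^{\rqr}\hookrightarrow\DBim$ is a proarrow equipment in the sense of Wood \cite{Woo}, and that it has the following factorization property \cite[Theorems 6.1 and 7.3]{Ima}. If $\Bbbk$ is a field, a morphism out of the strict equipment $\mathsf{dgCat}\to\Bim$ factors through the derived one, provided that it inverts the quasi-equivalences \emph{and} the quasi-isomorphisms of bimodules. Uniqueness is not addressed there. The problem of defining localizations of equipments, and of proving that the derived equipment is one, is left open in \cite[Remark 7.5]{Ima}. More recently, Leoncini \cite{Leo} constructed the derived equipment and an $\infty$-categorical refinement of it for categories enriched in a monoidal model category.

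The purpose of this paper is to solve Imamura's problem, in the enriched setting and including its $\infty$-categorical form.

\medskip\noindent\textbf{Results of this paper.}
We fix a combinatorial symmetric monoidal model category $\V$ that satisfies the monoid axiom, has a cofibrant unit, and has generating cofibrations with cofibrant domains. The main example is $\Ch(\Bbbk)$ with the projective model structure, for any $\Bbbk$. Simplicial sets and symmetric spectra are others. We keep the dg terminology for general $\V$, so a quasi-equivalence is a Dwyer--Kan equivalence.

Let $\VCat\to\Bim$ be the equipment of \emph{all} small $\V$-categories, functors and bimodules. In Section~\ref{sec:pre} we construct a cofibrant replacement $Q$ that is a $2$-functor, and from it a morphism of equipments $\Gamma\colon\Bim\to\DBim$. For dg categories over a field, $Q$ can be taken to be the identity, and $\Gamma$ is the morphism of \cite{Ima}. Write $\Eqp(-,-)$ for the bicategory of morphisms of equipments, transformations and modifications (Definition~\ref{def:eqp}).

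\begin{introthm}[Theorem~\ref{thm:eqp}]\label{A}
For every proarrow equipment $\mathcal K\to\M$, composition with $\Gamma$ is a biequivalence from $\Eqp(\DBim,\M)$ onto the full sub-bicategory of $\Eqp(\Bim,\M)$ consisting of the morphisms that send quasi-equivalences to equivalences of $\mathcal K$.
\end{introthm}

Compared with \cite[Theorem 7.3]{Ima}, the hypothesis on quasi-isomorphisms and the hypothesis on the base are both removed. The factorization is also unique, and it extends to transformations and modifications.

The next theorem requires no equipment on the target. Let $\D(A,B)^{\rqr}$ be the full subcategory of quasi-functors in the derived $\infty$-category of bimodules.

\begin{introthm}[Theorem~\ref{thm:two} and Corollary~\ref{cor:two}]\label{B}
The $(\infty,2)$-categorical localization of the $2$-category $\VCat$ at the quasi-equivalences has Hom $\infty$-categories $\D(QA,QB)^{\rqr}$, with composition given by the derived tensor product. In particular, the bicategorical localization of $\VCat$ is $\DBim^{\rqr}$.
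\end{introthm}

The theorems of To\"en \cite{Toe} and Haugseng \cite{Hau15} concern the localization of the underlying $1$-category, which has only invertible $2$-cells. Theorem~\ref{B} says that all derived transformations, and all homotopies between them, arise from strict transformations by inverting $1$-morphisms.

Finally, let $\BB$ be the double category of $\V$-categories, functors and bimodules.

\begin{introthm}[Theorem~\ref{thm:dbl}]\label{C}
There is a double $\infty$-category $\DD$ whose horizontal arrows are the derived bimodules and whose companions are the quasi-functors, with the following property. For every double $\infty$-category $\XX$, normal lax functors $\DD\to\XX$ are equivalent to normal lax functors $\BB\to\XX$ that invert the quasi-equivalences.
\end{introthm}

To our knowledge, all three theorems are new even for dg categories over a field. The existence of the derived equipment is not new, and \cite{Leo} obtains it without assuming $\V$ combinatorial. We do not compare $\DD$ with the constructions of \cite{Hau16,Leo}.

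Several ideas in the proofs have earlier sources. Strictifying a quasi-functor by enlarging its target to a category of modules is To\"en's method \cite{Toe}. Renaudin \cite{Ren} observed that inverting Quillen equivalences in a $2$-category of model categories also inverts natural weak equivalences, and Lemma~\ref{lem:key} is an analog of this. The use of collages goes back to Street \cite{Str}. Universal properties of derived tensor products among lax monoidal functors are proved in \cite{Hin16} and \cite[Appendix A]{NS}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:pre} constructs $Q$ and collects the facts we need about bimodules. Sections~\ref{sec:two}, \ref{sec:eqp} and \ref{sec:dbl} prove Theorems~\ref{B}, \ref{A} and \ref{C}, respectively. Section~\ref{sec:ex} shows that three natural variants of Theorem~\ref{A} are false. Appendix~\ref{sec:app} contains the general category theory that we use.

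\section{Preliminaries on enriched categories and bimodules}\label{sec:pre}

\subsection{Conventions}
The letters $A,B,\dots$ denote small $\V$-categories. The ordinary category $\pi_0A$ has Hom sets $\Ho\V(1,A(a,a'))$. A functor is a \emph{quasi-equivalence} if it is a weak equivalence on Hom objects and essentially surjective on $\pi_0$. Let $W$ be the class of these. We call $A$ \emph{locally cofibrant} or \emph{locally fibrant} if its Hom objects are so. We pass to a larger universe when necessary.

A bimodule $X\colon A\pto B$ is a functor $B^{\op}\otimes A\to\V$. Bimodules form the bicategory $\Bim$, with Hom categories $C(A,B)$, identities $I_A$, and composition
\[ (Y\odot X)(c,a)=\int^bY(c,b)\otimes X(b,a). \]
A functor $F\colon A\to B$ gives an adjunction $F_*=B(-,F-)\dashv F^*=B(F-,-)$, and $G^*\odot X\odot F_*\cong X(G-,F-)$. A \emph{cell} from $X$ to $X'$ over $(F,G)$ is a map $X\to X'(G-,F-)$. Weak equivalences of bimodules are defined pointwise. Let $\Bim^c\subseteq\Bim$ be the full sub-bicategory of locally cofibrant categories.

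Let $A$ and $B$ be locally cofibrant. Then $C(A,B)$ has the projective model structure, generated by the maps $B(-,b)\otimes A(a,-)\otimes i$ with $i$ a generator for $\V$. The category $\Mod B=C(1,B)$ is a $\V$-model category \cite[Theorem 6.1]{SS03}. Let $\D(A,B)$ be the $\infty$-categorical localization of $C(A,B)$, and $D(A,B)$ its homotopy category. A full subcategory of $C(A,B)$ closed under weak equivalences localizes to the corresponding full subcategory of $\D(A,B)$.

We fix the cofibrant replacement $pX\to X$ given by the small object argument, run for a length that depends only on $\V$. It is functorial in cells over arbitrary $(F,G)$, since a cell carries a lifting problem at $(b,a)$ to one at $(Gb,Fa)$.

\subsection{Monoidal replacement functors}
A lax monoidal flat resolution of modules appears in \cite{BC}. We need the following version for $\V$.

\begin{proposition}\label{prop:Q}
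There are lax monoidal functors $Q,R\colon\V\to\V$ and monoidal natural weak equivalences $q\colon Q\to\mathrm{id}$ and $r\colon\mathrm{id}\to R$ such that every $QX$ is cofibrant, every $q_X$ is a fibration, and every $RX$ is fibrant.
\end{proposition}

\begin{proof}
Take a sufficiently large regular cardinal $\kappa$. Then $\V$ is locally $\kappa$-presentable, and its $\kappa$-presentable objects form an essentially small monoidal subcategory $\V_\kappa$. Moreover, weak equivalences \cite[Proposition 7.3]{Dug}, trivial fibrations and fibrant objects are closed under $\kappa$-filtered colimits.

Give $\Fun(\V_\kappa,\V)$ the projective model structure and the Day convolution $*$. Its generators are the maps $h_v\cdot i$, where $h_v=\Hom(v,-)$. Since $h_v*h_{v'}\cong h_{v\otimes v'}$, it is a monoidal model category with cofibrant unit. It satisfies the monoid axiom because $(h_v\cdot j)*F$ is objectwise of the form $j\otimes Z$.

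By \cite[Theorem 4.1(3)]{SS00}, its monoids form a model category with weak equivalences and fibrations defined on underlying objects, and cofibrant monoids have cofibrant underlying objects. These monoids are the lax monoidal functors. Choose a cofibrant replacement (by a trivial fibration) and a fibrant replacement of the inclusion $\V_\kappa\to\V$. Extend both to $\V$ by the $\kappa$-filtered colimits
\[ \overline F(X)=\colim_{(v\to X)\in\V_\kappa/X}F(v). \]
The extensions are lax monoidal, and the inclusion extends to the identity. Only the cofibrancy of $QX$ remains to be checked. It holds because $F\mapsto\overline F(X)$ preserves colimits and sends $h_v\cdot i$ to $\Hom(v,X)\cdot i$.
\end{proof}

Applied to Hom objects, $Q$ and $R$ give $2$-functors $\VCat\to\VCat$. The maps $q_A\colon QA\to A$ and $r_A\colon A\to RA$ are $2$-natural quasi-equivalences, and $Q$ preserves $W$. The category $QRA$ is locally cofibrant and locally fibrant.

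Applied to the values of bimodules, $Q$ gives a lax functor $\Bim\to\Bim^c$. It commutes with restriction along functors, and $QI_A=I_{QA}$. Hence $Q(F_*)=(QF)_*$, and the constraint $QY\odot QX\to Q(Y\odot X)$ is invertible when $X=F_*$.

\subsection{Derived bimodules and quasi-functors}
In this subsection $A,B,\dots$ are locally cofibrant. A module is \emph{quasi-representable} if it is isomorphic to a representable in the homotopy category. A bimodule $X$ is \emph{right cofibrant} if every $X(-,a)$ is cofibrant, and a \emph{quasi-functor} if every $X(-,a)$ is quasi-representable.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The functors $X\mapsto X(-,a)$ preserve cofibrations. In particular, cofibrant bimodules are right cofibrant.
\item The right cofibrant bimodules include every $F_*$ and are closed under $\odot$. The composition $\odot$ preserves weak equivalences between them.
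\item Restriction along a quasi-equivalence in either variable is a right Quillen equivalence, and it preserves and reflects quasi-functors.
\item If $G$ is a quasi-equivalence and $X$ is right cofibrant, then $X\to X'(G-,-)$ is a weak equivalence if and only if its transpose $G_*\odot X\to X'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor preserves colimits, and it sends generating cofibrations to cofibrations because $A$ is locally cofibrant.

(2) Representables are cofibrant because the unit is. If $Y$ is right cofibrant, then $Y\odot-$ is left Quillen on modules, with right adjoint $N\mapsto\Hom(Y(-,?),N)$. It therefore preserves cofibrant modules and weak equivalences between them. A weak equivalence $Y\to Y'$ of right cofibrant bimodules induces a weak equivalence of the right adjoints on fibrant modules. It thus induces one of the left adjoints on cofibrant modules \cite[Corollary 1.4.4]{Hov}.

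(3), (4) Let $U\colon E\to E'$ be a quasi-equivalence of locally cofibrant categories. Restriction of modules along $U$ preserves weak equivalences. It also reflects them, since a module induces a functor $(\pi_0E')^{\op}\to\Ho\V$. The unit $M(e)\to(U_*\odot M)(Ue)$ is a weak equivalence for $M=E(-,e')\otimes K$ with $K$ cofibrant. Both sides preserve colimits and cofibrations in $M$, so induction on cells shows that the unit is a weak equivalence for every cofibrant $M$. This proves (4), and shows that $U$ induces a Quillen equivalence.

The first claim of (3) follows, because tensor products of quasi-equivalences between locally cofibrant categories are quasi-equivalences. For the second, note that the equivalence induced by $U$ matches the quasi-representable modules on both sides. Also, the isomorphism class of $X(-,a)$ in $\Ho\Mod B$ depends only on that of $a$ in $\pi_0A$.
\end{proof}

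Let $\Bim^r\subseteq\Bim^c$ be the sub-bicategory of right cofibrant bimodules. By (1) and (2), localizing its Hom categories gives a bicategory $\DBim$ with Hom categories $D(A,B)$ and composition $Y\oL X=pY\odot pX$. The quasi-functors form a sub-bicategory $\DBim^{\rqr}$.

The maps $pY\odot pX\to Y\odot X$ make the localization functors into a normal lax functor $\Gamma_0\colon\Bim^c\to\DBim$. Its constraint is invertible if $X$ and $Y$ are right cofibrant. It is also invertible if $X=F_*$, since $Y\odot F_*\cong Y(-,F-)$. We put $\Gamma=\Gamma_0Q$.

For $\V=\Ch(\Bbbk)$, the bicategory of \cite{Ima} has all locally h-projective dg categories as objects. It is biequivalent to ours, since $(q_A)_*$ is an equivalence in it \cite[Proposition 5.5]{Ima}. Over a field the two coincide.

Now suppose that $B$ is also locally fibrant. Call a $B$-module \emph{good} if it is cofibrant, fibrant and quasi-representable. For a small set $\lambda$ of good modules containing the representables, let $B_\lambda\subseteq\Mod B$ be the full $\V$-subcategory on $\lambda$. Then $\pi_0B_\lambda$ is a full subcategory of $\Ho\Mod B$, so the Yoneda embedding $y\colon B\to B_\lambda$ is a quasi-equivalence.

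\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item If $U$ is a quasi-equivalence, then $U_*$ is an equivalence in $\DBim^{\rqr}$.
\item Every quasi-functor is isomorphic to a composite of morphisms $F_*$ and inverses of morphisms $U_*$ with $U\in W$.
\item Every quasi-functor has a right adjoint in $\DBim$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:basic}(3), $U_*\oL-$ is an equivalence on all Hom categories of $\DBim^{\rqr}$.

(2) Let $X\colon A\pto B$ be a quasi-functor. Using $B\leftarrow QB\to QRB$, we may assume that $B$ is locally fibrant. We may also assume that $X$ is cofibrant and fibrant. Then $a\mapsto X(-,a)$ is a functor $\widehat X\colon A\to B_\lambda$ for some $\lambda$, and $X\cong B_\lambda(y-,\widehat X-)$. Thus $QX$ is the restriction of $(Q\widehat X)_*$ along $Qy$. Lemma~\ref{lem:basic}(4) gives
\[ (Qy)_*\oL QX\cong(Q\widehat X)_*,\qquad (q_B)_*\oL QX\cong X\oL(q_A)_*, \]
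and the claim follows.

(3) By Proposition~\ref{prop:DPP}, $\Gamma_0$ preserves the adjunction $F_*\dashv F^*$. Now apply (2).
\end{proof}

\section{The localization of the $2$-category}\label{sec:two}

Consider the sub-bicategory of $\Bim^r$ given by the quasi-functors. Its composition preserves weak equivalences, and localization of $\infty$-categories preserves finite products. Localizing its Hom categories therefore gives an $(\infty,2)$-category $\QF$ with $\QF(A,B)=\D(A,B)^{\rqr}$. The homotopy bicategory of $\QF$ is $\DBim^{\rqr}$. Define
\[ \gamma\colon\VCat\to\QF,\qquad A\mapsto QA,\quad F\mapsto(QF)_*. \]
By Lemma~\ref{lem:gen}(1), $\gamma$ inverts $W$ and is essentially surjective.

We first show that inverting $W$ forces certain $2$-cells to become invertible.

\begin{lemma}\label{lem:key}
Let $\theta$ be a functor from $\VCat$ to an $(\infty,2)$-category that inverts $W$. Let $B$ be locally cofibrant and locally fibrant. If $\alpha\colon X\Rightarrow Y\colon A\to B_\lambda$ is a natural transformation whose components are weak equivalences, then $\theta(\alpha)$ is invertible.
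\end{lemma}

\begin{proof}
Whiskering with an equivalence reflects invertibility. We may therefore enlarge $\lambda$ and, by precomposing with $q_A$, assume that $A$ is locally cofibrant.

Suppose first that the components of $\alpha$ are trivial cofibrations. Let $P$ be the $\V$-category whose objects are the trivial cofibrations between objects of $B_\lambda$, with
\[ P(x\to x',z\to z')=B_\lambda(x,z)\times_{B_\lambda(x,z')}B_\lambda(x',z'). \]
It has source and target functors $s,t\colon P\to B_\lambda$ and a tautological transformation $\tau\colon s\Rightarrow t$. The identity maps give a common section $d$ of $s$ and $t$.

Since $z'$ is fibrant, $B_\lambda(x',z')\to B_\lambda(x,z')$ is a trivial fibration. Hence $s$ is a trivial fibration on Hom objects, and so a quasi-equivalence. It follows that $\theta(d)$ is an equivalence. As $\tau d$ is an identity, $\theta(\tau)$ is invertible. Finally, $\alpha$ is the whiskering of $\tau$ with a functor $A\to P$.

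In general, factor $(\alpha,1)\colon X\sqcup Y\to Y$ in $C(A,B)$ as a cofibration $(i,j)\colon X\sqcup Y\to Z$ followed by a trivial fibration $\pi$. By Lemma~\ref{lem:basic}(1), the modules $Z(-,a)$ are good and the components of $i$ and $j$ are trivial cofibrations. After enlarging $\lambda$, the first case shows that $\theta(i)$ and $\theta(j)$ are invertible. Since $\pi j=1$ and $\pi i=\alpha$, so are $\theta(\pi)$ and $\theta(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:two}
For every $(\infty,2)$-category $\mathcal X$, composition with $\gamma$ is an equivalence from $\Fun(\QF,\mathcal X)$ onto the full sub-$(\infty,2)$-category of $\Fun(\VCat,\mathcal X)$ consisting of the functors that invert $W$.
\end{theorem}

\begin{proof}
We use the terminology of Section~\ref{app:two}. By Lemma~\ref{lem:recog}, it suffices to show that the map of presheaves
\begin{equation}\label{eq:loc}
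\VCat(-,B)\to\QF(\gamma-,\gamma B)
\end{equation}
is a local equivalence for every $B$. This property is invariant under quasi-equivalences in $B$. Using $B\to RB\leftarrow QRB$, we may assume that $B$ is locally cofibrant and locally fibrant.

For an arbitrary $A$, let $\Psi(A)\subseteq C(A,B)$ be the full subcategory of those $X$ for which every $X(-,a)$ is good. Then $\Psi$ is a presheaf on $\VCat$. Let $\Phi$ be its pointwise localization at the weak equivalences (Lemma~\ref{lem:ptwise}). We claim that each map in
\begin{equation}\label{eq:chain}
\VCat(-,B)\longrightarrow\Psi\longrightarrow\Phi\xrightarrow{\ \eta_\Phi\ }\Phi Q
\end{equation}
is a local equivalence. Here the first map is $F\mapsto F_*$, and $\eta$ denotes restriction along $q$. Fix a local presheaf $H$.

\emph{The first map.} Since $A$ is small, $\Psi(A)$ is the directed union of the categories $\VCat(A,B_\lambda)$. Thus $\Psi=\colim_\lambda\VCat(-,B_\lambda)$. Each $B\to B_\lambda$ lies in $W$, so
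\[ \Map(\Psi,H)\simeq\lim\nolimits_\lambda H(B_\lambda)^\simeq\simeq H(B)^\simeq. \]

\emph{The second map.} We must show that every $\xi\colon\Psi\to H$ inverts the weak equivalences. A weak equivalence $\alpha$ in $\Psi(A)$ is a transformation between functors $A\to B_\lambda$ for some $\lambda$. By the Yoneda lemma, $\xi(\alpha)$ is a component of the transformation $H(\alpha)$. This is invertible by Lemma~\ref{lem:key}.

\emph{The third map.} If $A$ is locally cofibrant, then $\Psi(A)$ contains all cofibrant and fibrant quasi-functors. Functorial replacement thus gives
\begin{equation}\label{eq:Phi}
\Phi(A)\simeq\D(A,B)^{\rqr}.
\end{equation}
By Lemma~\ref{lem:basic}(3), $\Phi$ inverts quasi-equivalences between locally cofibrant categories. Hence $\Phi Q$ is local, and $\eta_\Phi Q\colon\Phi Q\to\Phi QQ$ is an equivalence. Consider
\[ \Map(\Phi Q,H)\xrightarrow{\ a\ }\Map(\Phi,H)\xrightarrow{\ b\ }\Map(\Phi Q,HQ)\xrightarrow{\ c\ }\Map(\Phi,HQ), \]
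where $a$ and $c$ are composition with $\eta_\Phi$, and $b$ is precomposition with $Q$. By naturality, $cb$ is composition with $\eta_H$, which is an equivalence.

The map $ba$ is precomposition with $Q$, as a map $\Map(\Phi Q,H)\to\Map(\Phi QQ,HQ)$, followed by composition with the equivalence $\eta_\Phi Q$. The first of these two maps is an equivalence, because following it by the equivalence $\eta_{\Phi Q}^*$ gives composition with $\eta_H$. So $ba$ is an equivalence. By the two-out-of-six property, $a$ is an equivalence. This proves the claim.

The inclusions $\Psi(QA)\to\Bim^r(QA,B)$ are pseudo-natural in $A$, so \eqref{eq:Phi} identifies $\Phi Q$ with $\QF(\gamma-,B)$. The composite \eqref{eq:chain} sends $1_B$ to $(q_B)_*$. So does the composite of \eqref{eq:loc} with the equivalence $\QF(\gamma-,\gamma B)\to\QF(\gamma-,B)$ given by $(q_B)_*$. The two composites agree by the Yoneda lemma, so \eqref{eq:loc} is a local equivalence.
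\end{proof}

\begin{corollary}\label{cor:two}
For every bicategory $\mathcal K$, composition with $\gamma$ is a biequivalence from the bicategory of pseudo-functors $\DBim^{\rqr}\to\mathcal K$ onto the bicategory of pseudo-functors $\VCat\to\mathcal K$ that send quasi-equivalences to equivalences.
\end{corollary}

\begin{proof}
Take $\mathcal X=\mathcal K$. A functor from $\QF$ to a bicategory is the same as a pseudo-functor from its homotopy bicategory.
\end{proof}

\section{The localization of the proarrow equipment}\label{sec:eqp}

Up to biequivalence, a proarrow equipment $\mathcal K\to\M$ is a bicategory $\M$ with a class of \emph{tight} morphisms. This class consists of left adjoints, contains the identities, and is closed under composition and isomorphism. The tight morphisms span the locally full sub-bicategory $\mathcal K$.

In $\Bim$ and $\Bim^c$, the tight morphisms are those isomorphic to some $F_*$. In $\DBim$ they are the quasi-functors, which are left adjoints by Lemma~\ref{lem:gen}(3).

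\begin{definition}\label{def:eqp}
A \emph{morphism of equipments} $\Theta\colon\mathcal N\to\M$ is a normal lax functor that preserves tight morphisms and whose constraint $\varphi_{X,f}\colon\Theta X\circ\Theta f\to\Theta(X\circ f)$ is invertible for every tight $f$.

A \emph{transformation} $\sigma\colon\Theta\to\Theta'$ is an oplax transformation with tight components $\sigma_A$, whose $2$-cells $\sigma_X\colon\sigma_B\circ\Theta X\to\Theta'X\circ\sigma_A$ are invertible for tight $X$. Together with modifications, these form a bicategory $\Eqp(\mathcal N,\M)$.
\end{definition}

These morphisms are the ones considered in \cite[Theorem 7.3]{Ima}; compare \cite{Ver}. By Section~\ref{sec:pre}, $Q$, $\Gamma_0$ and $\Gamma$ are examples. We say that $\Theta$ \emph{inverts $W$} if $\Theta(U_*)$ is an equivalence in $\mathcal K$ for every quasi-equivalence $U$.

The \emph{collage} $K_X$ of $X\colon A\pto B$ is the $\V$-category whose objects are those of $A$ and of $B$. It contains $A$ and $B$ as full subcategories, by functors $i$ and $j$, and its remaining Hom objects are $K_X(b,a)=X(b,a)$ and $K_X(a,b)=\emptyset$. Thus $X=I_{K_X}(j-,i-)$. A cell $X\to X'$ induces a functor $K_X\to K_{X'}$. If the cell is a weak equivalence and lies over quasi-equivalences, this functor is a quasi-equivalence.

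\begin{proposition}\label{prop:auto}
A morphism of equipments $\Theta\colon\Bim\to\M$ that inverts $W$ also inverts every weak equivalence of bimodules.
\end{proposition}

\begin{proof}
Let $\alpha\colon X\to X'$ be a weak equivalence, and let $U\colon K_X\to K_{X'}$ be the induced quasi-equivalence. Let $\eta\colon I_{K_X}\to U^*\odot U_*$ be the unit. Then $\alpha$ is isomorphic to $j^*\odot\eta\odot i_*$.

By Proposition~\ref{prop:DPP}, we have $\Theta(U_*)\dashv\Theta(U^*)$, with unit equal to $\Theta(\eta)$ up to invertible constraints. Since $\Theta(U_*)$ is an equivalence, $\Theta(\eta)$ is invertible. The same proposition gives
\[ \Theta(j^*\odot Z\odot i_*)\cong\Theta(j^*)\circ\Theta(Z)\circ\Theta(i_*), \]
naturally in $Z$. Hence $\Theta(\alpha)$ is invertible.
\end{proof}

\begin{theorem}\label{thm:eqp}
For every equipment $\M$, composition with $\Gamma$ is a biequivalence from $\Eqp(\DBim,\M)$ onto the full sub-bicategory of $\Eqp(\Bim,\M)$ consisting of the morphisms that invert $W$.
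\end{theorem}

\begin{proof}
Call a morphism out of $\Bim$ or $\Bim^c$ \emph{homotopical} if it inverts both $W$ and the weak equivalences of bimodules. Let $\Eqp^h$ denote the full sub-bicategory of these. By Proposition~\ref{prop:auto}, it suffices to show that both maps in
\[ \Eqp(\DBim,\M)\xrightarrow{\ \Gamma_0^*\ }\Eqp^h(\Bim^c,\M)\xrightarrow{\ Q^*\ }\Eqp^h(\Bim,\M) \]
are biequivalences.

\emph{The map $\Gamma_0^*$.} This step refines the proof of \cite[Theorem 7.3]{Ima}. Let $\Theta\colon\Bim^c\to\M$ be homotopical. On Hom categories, $\Theta$ factors uniquely as $\widetilde\Theta\Gamma_0$. A natural transformation between functors on a product of categories $D(A,B)$ is the same as one between their restrictions to right cofibrant bimodules. On those bimodules $\Gamma_0$ is a pseudo-functor. So the constraints of $\Theta$ descend uniquely to constraints for $\widetilde\Theta$, and these satisfy the axioms of a normal lax functor. By naturality along $pX\to X$ and $pY\to Y$, the constraints of $\widetilde\Theta\Gamma_0$ and $\Theta$ agree on all pairs $X,Y$. In the same way, oplax transformations and modifications descend uniquely.

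It remains to check the conditions on tight morphisms. Consider the class of quasi-functors $f$ such that $\widetilde\Theta f$ is tight and $\widetilde\varphi_{X,f}$ is invertible for all $X$. This class contains every $F_*$ and is closed under isomorphism and composition. Let $g$ be an inverse of $U_*$, with $U\in W$. Then $\widetilde\Theta g\circ\Theta(U_*)\cong1$, so $\widetilde\Theta g$ is tight. The associativity axiom reads
\[ \widetilde\varphi_{Xg,U_*}\cdot\bigl(\widetilde\varphi_{X,g}\circ\Theta(U_*)\bigr)=\widetilde\varphi_{X,gU_*}\cdot\bigl(\widetilde\Theta X\circ\widetilde\varphi_{g,U_*}\bigr). \]
The three constraints other than $\widetilde\varphi_{X,g}$ are invertible, and $\Theta(U_*)$ is an equivalence. So $\widetilde\varphi_{X,g}$ is invertible. By Lemma~\ref{lem:gen}(2), the class contains every quasi-functor.

For a descended transformation $\widetilde\sigma$, the composition axiom shows likewise that the quasi-functors $f$ with $\widetilde\sigma_f$ invertible are closed under composition and inverses. They include every $F_*$, so they are all the quasi-functors.

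\emph{The map $Q^*$.} Let $\iota\colon\Bim^c\to\Bim$ be the inclusion. The cells $q\colon QX\to X(q_B-,q_A-)$ have transposes
\[ \overline q_X\colon(q_B)_*\odot QX\to X\odot(q_A)_*. \]
Because $q$ is natural and monoidal, these form a transformation $\iota Q\to1$ with components $(q_A)_*$. For homotopical $\Theta$, we get a transformation $\Theta q\colon\Theta\iota Q\to\Theta$ with components $\Theta((q_A)_*)$ and $2$-cells $\varphi^{-1}\cdot\Theta(\overline q_X)\cdot\varphi$. Its components are equivalences in $\mathcal K$.

Transpose the $2$-cell at $X$ across the adjoint equivalence $\Theta((q_B)_*)\dashv\Theta(q_B^*)$. By Proposition~\ref{prop:DPP}, the result is the composite
\[ \Theta(QX)\xrightarrow{\ \Theta(q)\ }\Theta\bigl(X(q_B-,q_A-)\bigr)\cong\Theta(q_B^*)\circ\Theta X\circ\Theta((q_A)_*). \]
This is invertible because $q$ is a weak equivalence. Hence $\Theta q$ is an equivalence in $\Eqp(\Bim,\M)$.

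For $\sigma\colon\Theta\to\Theta'$, the invertible $2$-cells $\sigma_{(q_A)_*}$ form a modification, by the naturality and composition axioms for $\sigma$. These modifications make $\Theta q$ pseudo-natural in $\Theta$. Thus $Q^*\iota^*\simeq1$. The same construction on $\Bim^c$ gives $\iota^*Q^*\simeq1$.
\end{proof}

\section{The localization of the double category}\label{sec:dbl}

A \emph{double $\infty$-category} is a functor $\XX\colon\Delta^{\op}\to\mathsf{Cat}_\infty$ satisfying the Segal condition. We impose no completeness condition. Let $\Un\XX\to\Delta^{\op}$ be the associated cocartesian fibration.

A \emph{lax functor} is a functor between these fibrations over $\Delta^{\op}$ that preserves cocartesian lifts of inert maps, that is, of inclusions of subintervals. It is \emph{normal} if it also preserves the cocartesian lifts $x\to I_x$ of $[1]\to[0]$. Normal lax functors span a full subcategory $\mathrm{NLax}(\mathbb Y,\XX)$ of $\Fun_{/\Delta^{\op}}(\Un\mathbb Y,\Un\XX)$.

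For the double category $\BB$, the category $\BB_n$ has as objects the strings of bimodules $A_0\pto\dots\pto A_n$, and as morphisms the strings of cells. Let $w$ be the class of morphisms in the categories $\BB_n$ whose functors are quasi-equivalences and whose cells are weak equivalences.

The next lemma is due to Shulman \cite{Shu} for equipments and to Ruit \cite{Rui} for $\infty$-equipments. We recall the argument because our target is arbitrary.

\begin{lemma}\label{lem:cart}
Let $\Theta\colon\BB\to\XX$ be a lax functor. Let $F\colon A\to A'$ and $G\colon B\to B'$ be functors, let $Y\colon A'\pto B'$ be a bimodule, and let $c$ be the canonical cell from $Y_0=Y(G-,F-)$ to $Y$. Then $\Theta(c)$ is locally cartesian for $\XX_1\to\XX_0\times\XX_0$.
\end{lemma}

\begin{proof}
Let $\delta\colon[3]\to[1]$ be the surjection with $\delta(1)=0$ and $\delta(2)=1$. By the Segal condition, a morphism over $\delta$ from $Z\colon x\pto x'$ to a string $(T_1,T_2,T_3)$ is a compatible triple $\langle a,\xi,b\rangle$ of cells $I_x\to T_1$, $Z\to T_2$ and $I_{x'}\to T_3$.

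In $\BB$ we have the canonical cells
\[ a\colon I_A\to F_*,\quad a'\colon F_*\to I_{A'},\quad b\colon I_B\to G^*,\quad b'\colon G^*\to I_{B'}, \]
over $(1,F)$, $(F,1)$, $(G,1)$ and $(1,G)$, respectively. We also have the multiplication maps $m\colon(F_*,Y,G^*)\to Y_0$ and $n\colon(I_{A'},Y,I_{B'})\to Y$ in $\Un\BB$. They satisfy
\[ m\langle a,c,b\rangle=1,\qquad cm=n(a',1,b'),\qquad a'a=I_F,\qquad b'b=I_G,\qquad n\langle1,1,1\rangle=1. \]

Fix $Z\colon\Theta A\pto\Theta B$. For $\xi\colon Z\to\Theta Y$ over $(\Theta F,\Theta G)$, put $\ell(\xi)=\Theta(m)\langle\Theta a,\xi,\Theta b\rangle$. Here $a$ and $b$ are viewed as morphisms $A\to F_*$ and $B\to G^*$ of $\Un\BB$. Then $\ell(\xi)$ is a morphism $Z\to\Theta Y_0$ over the identities.

Since $\Theta$ preserves inert lifts, the identities above give natural homotopies
\[ \ell(\Theta(c)\zeta)\simeq\Theta(m\langle a,c,b\rangle)\,\zeta\simeq\zeta,\qquad\Theta(c)\,\ell(\xi)\simeq\Theta(n\langle1,1,1\rangle)\,\xi\simeq\xi \]
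for $\zeta\colon Z\to\Theta Y_0$ over the identities. So $\ell$ is a homotopy inverse to composition with $\Theta(c)$.
\end{proof}

\begin{proposition}\label{prop:autodbl}
A normal lax functor $\Theta\colon\BB\to\XX$ that sends $W$ to invertible arrows of $\XX_0$ inverts $w$.
\end{proposition}

\begin{proof}
By the Segal condition it suffices to treat a cell $\alpha\colon X\to X'$ in $w$. Let $U\colon K_X\to K_{X'}$ be the induced quasi-equivalence. The canonical cells $c\colon X\to I_{K_X}$ and $c'\colon X'\to I_{K_{X'}}$ satisfy $c'\alpha=I_Uc$. By normality, $\Theta(I_U)$ is invertible. By Lemma~\ref{lem:cart}, $\Theta(c)$ and $\Theta(c')$ are locally cartesian. Since $\Theta(\alpha)$ lies over an invertible arrow of $\XX_0\times\XX_0$, uniqueness of locally cartesian lifts shows that it is invertible.
\end{proof}

Let $\BB^c\subseteq\BB$ be the full double subcategory on the locally cofibrant categories. Let $\BB^r\subseteq\BB^c$ be the full double subcategory on the right cofibrant bimodules.

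The simplicial operators of $\BB^r$ preserve $w$. This is clear for degeneracies and outer faces. For inner faces, take cells $X\to X'$ over $(F,G)$ and $Y\to Y'$ over $(G,H)$ that lie in $w$. By Lemma~\ref{lem:basic}(2) and (4), both maps in
\[ H_*\odot Y\odot X\to Y'\odot G_*\odot X\to Y'\odot X'\odot F_* \]
are weak equivalences. By Lemma~\ref{lem:basic}(4) again, the composite cell lies in $w$. We can therefore define a simplicial $\infty$-category by $\DD_n=\BB^r_n[w^{-1}]$.

\begin{theorem}\label{thm:dbl}
\begin{enumerate}
\item $\DD$ is a double $\infty$-category, and $\DD_0$ is the localization at $W$ of the underlying category of $\VCat$.
\item The functor $\DD_1\to\DD_0\times\DD_0$ is a cartesian fibration, with fiber $\D(A,B)$ over locally cofibrant $A$ and $B$. Composition is the derived tensor product, and the companions of vertical arrows are exactly the quasi-functors.
\item There is a normal lax functor $\Gamma\colon\BB\to\DD$ such that, for every double $\infty$-category $\XX$, the functor
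\[ \Gamma^*\colon\mathrm{NLax}(\DD,\XX)\to\mathrm{NLax}(\BB,\XX) \]
is fully faithful. Its essential image consists of the functors that send $W$ to invertible arrows of $\XX_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing each category $A_i$ of a string by $QA_i$, and each bimodule $X_i$ by $pQX_i$, gives a functor $\rho\colon\BB_n\to\BB^r_n$. It preserves $w$ and has a natural transformation to the identity with components in $w$. So $\BB^r_n$, $\BB^c_n$ and $\BB_n$ have the same localization.

(1), (2) The projection $\BB^c_n\to(\BB^c_0)^{n+1}$ is a cartesian fibration with fibers $\prod_iC(A_{i-1},A_i)$. Its transport functors are restrictions, and these preserve weak equivalences. By Lemma~\ref{lem:basic}(3), restriction along quasi-equivalences becomes an equivalence after localization. The class $w$ is generated by the fiberwise weak equivalences and the cartesian lifts of quasi-equivalences.

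By the dual of Proposition~\ref{prop:Hinich}, $\DD_n\to\DD_0^{n+1}$ is a cartesian fibration with fibers $\prod_i\D(A_{i-1},A_i)$ and transport given by restriction. The Segal map is thus a map of cartesian fibrations over $\DD_0^{n+1}$ that is an equivalence on fibers. Hence it is an equivalence.

Composition in $\DD$ is induced by $\odot$ on right cofibrant bimodules. The companion of a functor $F$ is the restriction $F_*$ of the unit. Every arrow of $\DD_0$ is a composite of functors and inverses of quasi-equivalences, and taking companions respects composites and inverses. So the last claim of (2) follows from Lemma~\ref{lem:gen}.

(3) Proposition~\ref{prop:Hinich} and Lemma~\ref{lem:deform} give equivalences over $\Delta^{\op}$
\[ \Un\DD\simeq(\Un\BB^r)[w^{-1}]\simeq(\Un\BB)[w^{-1}]. \]
Let $\Gamma\colon\Un\BB\to\Un\DD$ be the resulting localization functor. Composition with $\Gamma$ identifies $\Fun_{/\Delta^{\op}}(\Un\DD,\Un\XX)$ with the full subcategory of $\Fun_{/\Delta^{\op}}(\Un\BB,\Un\XX)$ consisting of the functors that invert $w$.

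The restriction of $\Gamma$ to $\Un\BB^r$ preserves cocartesian arrows, and every cocartesian arrow of $\Un\DD$ arises in this way up to equivalence. Every inert lift or unit lift in $\Un\BB$ receives a map with components in $w$ from a lift of the same kind in $\Un\BB^r$. For inert lifts use $\rho$, and for unit lifts use $QA\to I_{QA}$. Hence $\Gamma$ is normal lax, and a functor out of $\Un\DD$ over $\Delta^{\op}$ is normal lax if and only if its composite with $\Gamma$ is. Proposition~\ref{prop:autodbl} completes the proof.
\end{proof}

\section{Counterexamples for dg categories}\label{sec:ex}

Here $\V=\Ch(\Bbbk)$ and $\Lambda=\Bbbk[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ in degree $0$. Of the two hypotheses in \cite[Theorem 7.3]{Ima}, the first example shows that the one we kept cannot be dropped.

\begin{example}
Let $\Bbbk$ be a field. Let $\M$ be $\DBim$, with only the morphisms isomorphic to some $F_*$ declared tight. Then $\Gamma\colon\Bim\to\M$ is a morphism of equipments that inverts quasi-isomorphisms. We show that it does not invert $W$, so it does not factor through the derived equipment.

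Choose a quasi-isomorphism $U\colon A\to\Lambda$ of dg algebras with $A$ free as a graded algebra. Since $A$ has no zero divisors, every dg functor $G\colon\Lambda\to A$ kills $\varepsilon$. Then $\varepsilon$ acts as zero on one side of $H^0((UG)_*)$, so $(UG)_*\not\cong I_\Lambda$. Thus $U_*$ has no tight inverse.
\end{example}

The next example shows that lax functors cannot be replaced by pseudo-functors.

\begin{example}
Let $\Bbbk$ be a field, and let $\Theta$ be a pseudo-functor on $\Bim$ that inverts $W$. By the proof of Proposition~\ref{prop:auto}, it inverts quasi-isomorphisms. Let $M$ be the acyclic complex $\cdots\xrightarrow{\varepsilon}\Lambda\xrightarrow{\varepsilon}\Lambda\xrightarrow{\varepsilon}\cdots$.

For any $X\colon A\pto B$, the bimodule $X\otimes M\colon A\pto B\otimes\Lambda$ is acyclic. Its composite with $I_B\otimes\Bbbk\colon B\otimes\Lambda\pto B$ is $\bigoplus_{n\in\mathbb Z}X[n]$. Hence $\Theta$ inverts $0\to\bigoplus_nX[n]$, and therefore also its retract $0\to X$. So $\Theta$ identifies every bimodule with the zero bimodule.
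\end{example}

Finally, over a general ring one has to localize all dg categories, and not just the locally cofibrant ones.

\begin{example}
Let $\Bbbk=\mathbb Z$. Tensoring with $\mathbb F_2$ and then applying $\Gamma$ over $\mathbb F_2$ gives a morphism of equipments out of $\Bim^c$. It inverts the quasi-equivalences between locally cofibrant dg categories. It does not invert the quasi-isomorphism from $(\mathbb Z\xrightarrow{2}\mathbb Z)$ to $\mathbb Z/2$, viewed as a map of bimodules $\mathbb Z\pto\mathbb Z$. So Proposition~\ref{prop:auto} and Theorem~\ref{thm:eqp} fail with $\Bim^c$ in place of $\Bim$.
\end{example}

\appendix
\section{Reviews on lax functors and localizations}\label{sec:app}

\subsection{Lax functors and adjunctions}

\begin{proposition}[{\cite[Propositions 2.7 and 2.9]{DPP} and their duals}]\label{prop:DPP}
Let $\Theta$ be a normal lax functor of bicategories with constraints $\varphi$, and let $f\dashv u$ be an adjunction with unit $\eta$. The following are equivalent.
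\begin{enumerate}
\item $\varphi_{u,f}$ is invertible.
\item $\varphi_{X,f}$ is invertible for all $X$.
\item $\varphi_{u,X}$ is invertible for all $X$.
\end{enumerate}
In this case $\Theta f\dashv\Theta u$, with unit $1\cong\Theta(1)\xrightarrow{\Theta\eta}\Theta(uf)\cong\Theta u\circ\Theta f$.
\end{proposition}

\subsection{Localizations of $(\infty,2)$-categories}\label{app:two}
An $(\infty,2)$-category is an $\infty$-category enriched in $\mathsf{Cat}_\infty$ \cite{GH}. A \emph{presheaf} on an $(\infty,2)$-category $\mathcal C$ is a functor of $(\infty,2)$-categories $\mathcal C^{\op}\to\mathsf{Cat}_\infty$. Colimits of presheaves are computed pointwise, and the Yoneda lemma gives $\Map(K\times\mathcal C(-,B),H)\simeq\Map(K,H(B))$ for an $\infty$-category $K$ \cite{Hin20}.

Let $W$ be a class of morphisms of $\mathcal C$. The \emph{localization} $L\colon\mathcal C\to\mathcal C[W^{-1}]$ is the pushout of $\coprod_W[1]\to\mathcal C$ along $\coprod_W[1]\to\coprod_W[0]$. It is essentially surjective, and it identifies $\Fun(\mathcal C[W^{-1}],\mathcal X)$ with the full sub-$(\infty,2)$-category of functors that invert $W$.

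A presheaf is \emph{local} if it inverts $W$. A map of presheaves is a \emph{local equivalence} if it induces an equivalence on $\Map(-,H)$ for every local $H$.

\begin{lemma}\label{lem:recog}
Let $\gamma\colon\mathcal C\to\mathcal L$ be essentially surjective and invert $W$. If $\mathcal C(-,B)\to\mathcal L(\gamma-,\gamma B)$ is a local equivalence for every $B$, then $\gamma$ is the localization at $W$.
\end{lemma}

\begin{proof}
Local presheaves are the same as presheaves on $\mathcal C[W^{-1}]$. By the Yoneda lemma, $\mathcal C(-,B)\to\mathcal C[W^{-1}](L-,LB)$ is therefore a local equivalence. It follows that $\mathcal C[W^{-1}](L-,LB)\to\mathcal L(\gamma-,\gamma B)$ is a local equivalence between local presheaves, and so an equivalence. Thus $\mathcal C[W^{-1}]\to\mathcal L$ is fully faithful and essentially surjective.
\end{proof}

\begin{lemma}\label{lem:ptwise}
Let $\Psi$ be a presheaf with a class $w$ of arrows in each $\Psi(A)$, stable under restriction. There is a map $\Psi\to\Phi$ with $\Phi(A)=\Psi(A)[w^{-1}]$ such that, for every presheaf $H$, the space $\Map(\Phi,H)$ is the subspace of $\Map(\Psi,H)$ consisting of the maps that invert $w$.
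\end{lemma}

\begin{proof}
Each $\alpha\in w$ in $\Psi(A)$ gives a map $[1]\times\mathcal C(-,A)\to\Psi$. Push out all of these along the projections to $\mathcal C(-,A)$. The universal property then follows from the Yoneda lemma. A projection $[1]\times K\to K$ is the localization at the arrows $[1]\times\{k\}$. So at each object the pushout inverts the restrictions of the arrows $\alpha$, and these are the arrows of $w$.
\end{proof}

\subsection{Localizations of cocartesian fibrations}

\begin{proposition}[{\cite[Proposition 2.1.4 and its proof]{Hin16}}]\label{prop:Hinich}
Let $\E\to\mathcal I$ be a cocartesian fibration, and let $w$ be a class of arrows in its fibers that is preserved by transport. Let $W$ be a class of arrows of $\mathcal I$ whose transport functors become equivalences after inverting $w$. Then the localization of $\E$ at $w$ and at the cocartesian lifts of $W$ is the cocartesian fibration over $\mathcal I[W^{-1}]$ classified by $i\mapsto\E_i[w^{-1}]$.
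\end{proposition}

In the next lemma, the transport functors of $\E$ need not preserve $w$. The lemma is a variant of the results on derivable fibrations in \cite[Appendix A]{NS}.

\begin{lemma}\label{lem:deform}
Let $\E\to\mathcal I$ be a cocartesian fibration, $w$ a class of arrows in its fibers, and $\E'\subseteq\E$ a full subcategory closed under transport. Suppose that each fiber has a $w$-preserving functor $\rho\colon\E_i\to\E'_i$ and a natural transformation $\rho\to\mathrm{id}$ with components in $w$. Then $\E'[w^{-1}]\to\E[w^{-1}]$ is an equivalence.
\end{lemma}

\begin{proof}
We consider functors to spaces. For $e\in\E_i$, transport gives a left adjoint to the inclusion $\E'_i/e\to\E'/e$, so this inclusion is cofinal. Left Kan extension along $\E'\to\E$ is therefore computed fiber by fiber.

Let $T$ be a functor on $\E_i$ that inverts $w$. We claim that $T$ is the left Kan extension of its restriction to $\E'_i$. Let $c$ be the colimit of $T$ over $\E'_i/e$, viewed as a space over $T(e)$. There are natural maps in $\E'_i/e$
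\[ (e'\to e)\longleftarrow(\rho e'\to e)\longrightarrow(\rho e\to e), \]
and $T$ inverts the first. They exhibit $c$ as a retract of $T(\rho e)\simeq T(e)$ over $T(e)$. A retract of a terminal object is terminal, so $c\simeq T(e)$. This proves the claim.

Hence every $w$-inverting functor on $\E$ is the left Kan extension of its restriction to $\E'$. Conversely, let $T'$ be a $w$-inverting functor on $\E'$. On $\E'_i$ it is equivalent to the restriction of $T'\rho$. By the claim, its left Kan extension is $T'\rho$ on $\E_i$, and so it inverts $w$.

Thus $\E'[w^{-1}]\to\E[w^{-1}]$ induces an equivalence on functors to spaces, and it is therefore fully faithful. The maps $\rho e\to e$ show that it is essentially surjective.
\end{proof}

\end{document}
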